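\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\U}{U}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\z}{\mathfrak z}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}
\begin{abstract}
The Chevalley--Eilenberg functor on the coderived category of a locally finite differential graded Lie coalgebra is shown to be fully faithful if and only if the Lie coalgebra is cosolvable. Its essential image is determined, and a necessary and sufficient condition for it to be a Quillen equivalence is found. This yields the complete list of restrictions on the grading that guarantee an equivalence, and an explicit criterion for finite-dimensional conilpotent Lie coalgebras.
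\end{abstract}
\title{Koszul duality for Lie coalgebras: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie coalgebra, comodule, Koszul duality, Maurer--Cartan variety}
\maketitle
\tableofcontents

\section{Introduction}
The Chevalley--Eilenberg complex of a Lie algebra always computes a derived functor, and it gives rise to a Koszul duality for modules. For a differential graded (dg) Lie coalgebra $\g$, both statements can fail. There is still a functor $\CE(\g,-)$ from the coderived category of locally finite $\g$-comodules \cite{Pos} to the compactly generated derived category of the second kind of the algebra $\CE(\g)$ \cite{GL}, but it need not be fully faithful or essentially surjective.

This functor was studied by Chuang, Lazarev, Sheng and Tang \cite[Section 4]{CLST}, who constructed its right adjoint for every locally finite $\g$. They showed that it is fully faithful if $\g$ is conilpotent, and an equivalence if $\g$ is also non-negatively graded. Their examples, the dual of $\mathfrak{sl}_2$ and the polynomial de Rham algebra of a line, show that neither hypothesis can simply be omitted. We know of no more general results on this adjunction. Here we replace both hypotheses by necessary and sufficient conditions, valid for all locally finite dg Lie coalgebras.

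The first main result, Theorem \ref{thm:ff}, says that $\CE(\g,-)$ is fully faithful if and only if $\g$ is \emph{cosolvable}. This is also the exact condition for $\CE(\g,-)$ to compute the derived functor of invariants.

Essential surjectivity is governed by the scheme of odd, possibly inhomogeneous, solutions $y$ of the Maurer--Cartan equation in $\g^*$. The even part of $\g^*$ acts on this scheme by infinitesimal gauge transformations. We call a graded equivariant sheaf on it a \emph{gauge module} if the boundaries of the twisted differential $d+[y,-]$ act by zero. The second main result, Theorem \ref{thm:main}, says that $\CE(\g,-)$ is a Quillen equivalence if and only if $\g$ is cosolvable and every finitely generated gauge module is locally finite. This condition involves no homotopy theory. Whether or not it holds, Theorem \ref{thm:image} tells which finitely generated twisted modules come from comodules over a cosolvable $\g$.

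We draw two explicit consequences. By Theorem \ref{thm:degrees}, the equivalence holds for all cosolvable $\g$ concentrated in a given set of degrees precisely when this set lies in one of
\begin{equation}\label{eq:seven}
\begin{gathered}
\Z_{\geq0},\qquad \Z_{\leq-1},\qquad \{-1\}\cup\Z_{\geq1},\qquad \{0\}\cup\Z_{\leq-2},\\
2\Z,\qquad 2\Z+1,\qquad \{-1\}\cup(2\Z\setminus\{0\}).
\end{gathered}
\end{equation}
The first set is the one treated in \cite{CLST}. For a finite-dimensional conilpotent $\g$ in arbitrary degrees, Theorem \ref{thm:explicit} reduces the criterion to linear algebra at the points of the Maurer--Cartan variety. We do not obtain such a pointwise form for general $\g$.

Several ingredients come from elsewhere. For ordinary finite-dimensional Lie algebras, the comparison of cohomology in Theorem \ref{thm:ff} goes back to Hochschild \cite{Hoch}, and our proof uses a theorem of Donkin and Dahlberg \cite{Don,Dah}. The fibres at Maurer--Cartan elements are analogues of the Duflo--Serganova functors \cite{GHSS}. The functor of Subsection \ref{sub:super} is a version of the pure spinor superfield construction \cite{EHSW}, whose relation with Koszul duality is explained in \cite{EHS}. The duality theorems of \cite{CLST} are not used.

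Section \ref{sec:not} fixes notation, and Section \ref{sec:ff} settles full faithfulness. Gauge modules are introduced in Section \ref{sec:gauge} and used in Section \ref{sec:eq} to prove the criterion for equivalence. Section \ref{sec:exp} contains its explicit forms.

\section{Notation and conventions}\label{sec:not}
The ground field $\kk$ has characteristic zero, and gradings are cohomological and indexed by $\Z$. Lie coalgebras, their comodules and modules over their Chevalley--Eilenberg algebras are dg. The word \emph{graded} indicates the absence of a differential. A module is \emph{twisted} if it is free as a graded module, and \emph{finite twisted} if it also has finite rank.

Throughout, $\g$ is a locally finite Lie coalgebra, that is, the directed union of its finite-dimensional subcoalgebras $\g_\alpha$. Put $A=\CE(\g)=S(\Sigma^{-1}\g)$ and let $C=\U^c(\g)$ be the universal enveloping coalgebra. A subscript $\alpha$ marks an object attached to $\g_\alpha$, so that $A=\bigcup A_\alpha$ and $C=\bigcup C_\alpha$. A \emph{comodule} is a $C$-comodule or, equivalently, a locally finite $\g$-comodule.

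We write $L=\g^*=E\oplus O$, with $E$ the even part and $O$ the odd part. If $\dim\g<\infty$, then $C$ is the commutative Hopf algebra of matrix coefficients of finite-dimensional $L$-modules. Graded modules give the same coefficients as dg ones, because a graded ideal $I\subset\U(L)$ of finite codimension contains the dg ideal $I\cap d^{-1}I$. We call $\g$ \emph{cosolvable} if all $L_\alpha$ are solvable. By \cite[Proposition 1.3.3]{Kac}, this is equivalent to the solvability of all $E_\alpha$, which is the form we use.

The functor $F=\CE(\g,-)$ has a right adjoint $B$, where $BN$ is $C\otimes N$ with a twisted differential, and $\Hom_A(FM,N)\cong\Hom_C(M,BN)$ as complexes \cite[Section 4.1]{CLST}. The model structures are as follows.
\begin{itemize}
\item For comodules, cofibrations are injections, weak equivalences are maps with coacyclic cone, and fibrations are surjections with graded-injective kernel. Finite-dimensional comodules are compact generators of the homotopy category \cite[Sections 5.5, 8.2]{Pos}.
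\item For $A$-modules, fibrations are surjections, and weak equivalences are maps inducing quasi-isomorphisms on $\Hom_A(P,-)$ for all finite twisted $P$. These $P$ are cofibrant and are compact generators of the homotopy category \cite[Section 3]{GL}.
\end{itemize}
It follows that $B$ preserves fibrations and weak equivalences, so $(F,B)$ is always a Quillen adjunction. All comodules are cofibrant and all modules are fibrant.

Both functors commute with extension of scalars to $\bar\kk$. Each of the above generators over $\bar\kk$ is defined over a finite extension, and hence is a summand of a generator extended from $\kk$. So the properties of being fully faithful and of being an equivalence can be tested over $\bar\kk$. \emph{From now on $\kk$ is algebraically closed.}

For $\dim\g<\infty$, let $L^+=L\oplus\kk\partial$, where $|\partial|=1$, $[\partial,\partial]=0$ and $[\partial,-]$ is the differential of $L$. Dg $L$-modules are the same as graded $L^+$-modules. If $\theta\in A\otimes L$ is the canonical element, then
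\begin{equation}\label{eq:mc}
d_A\theta=-\tfrac12[\partial+\theta,\partial+\theta],\qquad FM=(A\otimes M,\ d_A+\partial+\theta).
\end{equation}

\section{Koszul duality I: cosolvable Lie coalgebras}\label{sec:ff}
\subsection{Representative functions}
For $\dim\g<\infty$, let $J$ be the algebra of matrix coefficients of finite-dimensional graded $E$-modules, with $E$ acting by right translations. Being the regular comodule over a coalgebra, $J$ is injective among locally finite graded $E$-modules.

\begin{lem}\label{lem:J}
Let $E$ be finite-dimensional and solvable, let $K\supset\kk$ be an algebraically closed field, and let $\bb\subset E_K=E\otimes K$ be a subalgebra, not necessarily graded. Then $H^{n}(\bb,J_K\otimes_KW)=0$ for all $n>0$ and all locally finite $\bb$-modules $W$.
\end{lem}
\begin{proof}
We may assume $\dim W<\infty$. Since $\U(E_K)$ is free over $\U(\bb)$, it is enough to show that $J_K$ is an injective ungraded $\U(E_K)$-module. Over a finite-dimensional solvable Lie algebra of characteristic zero, the injective hull of a locally finite module is locally finite \cite{Don,Dah}. By Lie's theorem, it therefore suffices to prove that $\Ext^1(K_\chi,J_K)=0$ for each character $\chi$ of $E_K$.

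Call a character admissible if it is defined over $\kk$ and vanishes on $E^i$ for $i\neq0$. The composition factors of finite-dimensional graded $E$-modules are admissible. If $\chi$ is admissible, then $\Ext^1(\kk_\chi,J)$ is spanned by classes of graded extensions. These are locally finite, so they split.

If $\chi$ is not admissible, it is enough to show that $H^1(E_K,K_\nu)=0$ for each non-admissible $\nu$. A cocycle $c$ restricts to a module map $[E_K,E_K]\to K_\nu$, which must vanish. The cocycle identity then reads $\nu\wedge c=0$, so $c$ is a coboundary.
\end{proof}

\subsection{The Koszul complex}
The complex underlying $BFM$ is $\CE(\g,C\otimes M)$, where we use the antipode to interchange left and right translations on $C$. Its differential is $D+d$, where $D$ raises the word length in $A$ by one and the internal differential $d$ preserves it.

\begin{prop}\label{prop:koszul}
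\begin{enumerate}
\item If $\g$ and $M$ are finite-dimensional, restriction to $E$ identifies the $D$-cohomology of $BFM$ in word length $n$ with $H^n(E,J\otimes M)$.
\item For every $\g$, the complexes $(A\otimes C,D)$ and $(A\otimes C,D+d)$ are isomorphic.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $\U(L)$ is free of finite rank over $\U(E)$, the module $\Hom_{\U(E)}(\U(L),J)$ is locally finite. It represents the same functor on locally finite graded $L$-modules as $C$, so it equals $C$. Now apply Shapiro's lemma.

(2) It suffices to construct a natural isomorphism for $\dim\g<\infty$. For a finite-dimensional dg $L$-module $V$, let $g_V\in C\otimes\End V$ be its matrix of coefficients. These matrices are invertible, and compatible with tensor products and with all maps of graded $L$-modules. They satisfy $Dg_V=-\theta g_V$ and $dg_V=-[\partial,g_V]$.

Using the adjoint module $L^+$, set $\gamma=g_{L^+}(\partial)\in\partial+C\otimes L$. By the compatibilities above, $[\gamma,\gamma]=0$ and $\gamma$ acts on $V$ as $g_V\partial g_V^{-1}$. Put $\theta'=\theta+\partial-\gamma$. Then $(D+d)g_V=-\theta'g_V$. In particular $(D+d)\gamma=-[\theta',\gamma]$, and so
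\[
(D+d)\theta'=-\tfrac12[\theta'+\gamma,\theta'+\gamma]+[\theta',\gamma]=-\tfrac12[\theta',\theta'].
\]
Hence the $C$-algebra automorphism of $A\otimes C$ given by the translation $\theta\mapsto\theta'$ carries $D$ to $D+d$.
\end{proof}

\begin{theorem}\label{thm:ff}
For a locally finite Lie coalgebra $\g$, the following are equivalent:
\begin{enumerate}
\item $\g$ is cosolvable;
\item the unit $M\to BFM$ is a weak equivalence for every comodule $M$, that is, $\CE(\g,-)$ is fully faithful on homotopy categories;
\item the natural map $\RHom_C(\kk,M)\to\CE(\g,M)$ is a quasi-isomorphism for every comodule $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). The cone of the unit is the direct sum totalization of the complex of comodules
\[
0\to M\to C\otimes M\xrightarrow{D}C\otimes S^1(\Sigma^{-1}\g)\otimes M\xrightarrow{D}\cdots.
\]
This complex is exact, by Proposition \ref{prop:koszul}(1), Lemma \ref{lem:J} and passage to filtered colimits. It is the union of its canonical truncations, which are finite exact complexes. Their totalizations are coacyclic, and the telescope exact sequence shows that the union is coacyclic too. This proves (2).

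Statement (2) implies (3), because $BFM$ is fibrant and $\Hom_C(\kk,BFM)=\CE(\g,M)$.

Assume (3) and take $M=C$. Then $\CE(\g,C)$ has one-dimensional cohomology, so $\varinjlim H^3(E_\beta,J_\beta)=0$ by Proposition \ref{prop:koszul}. Suppose that some $E_\alpha$ has a nonzero semisimple quotient $\mathfrak s$, and take $0\neq c\in H^3(\mathfrak s,\kk)$. For $\beta\geq\alpha$, the surjection $E_\beta\to\mathfrak s$ splits by Levi's theorem. By Weyl's theorem, $\kk$ is then a summand of the $\mathfrak s$-module $J_\beta$. Thus $c$ has nonzero image in every $H^3(E_\beta,J_\beta)$, a contradiction.
\end{proof}

\section{Gauge modules and twisted modules}\label{sec:gauge}
In this section $\g$ is cosolvable.

\subsection{The Maurer--Cartan scheme}
First let $\dim\g<\infty$. Write $A=\Lambda\otimes S$, where $\Lambda$ is the exterior algebra on the odd generators and $S$ is the polynomial algebra on the even ones. Then $\theta=\xi+x$, with $\xi=\sum\xi^ie_i\in\Lambda\otimes E$ and $x=\sum x^jo_j\in S\otimes O$. Put $q=\partial+x$ and $s=\frac12[q,q]=\sum s^ie_i$. By \eqref{eq:mc},
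\begin{equation}\label{eq:split}
d_Aq=-[\xi,q],\qquad d_A\xi=-s-\tfrac12[\xi,\xi].
\end{equation}
Let $E$ act on $S$ by derivations so that $q\in S\otimes L^+$ is invariant. This action is by affine vector fields, and so is locally finite. It descends to
\[
R:=S/(s^i).
\]
The points of $\operatorname{Spec}R$ are the elements $y\in O$ with $[\partial+y,\partial+y]=0$. For such $y$, we write $d_y=[\partial+y,-]$.

\begin{defi}
An \emph{equivariant module} is a graded $R$-module $N$ with a graded action of $E$ satisfying $a(rn)=(ar)n+r(an)$. Let $r\otimes a\in R\otimes E$ act by $n\mapsto r(an)$. We call $N$ a \emph{gauge module} if $[q,b]\in R\otimes E$ acts by zero for every $b\in O$. The term \emph{finitely generated} refers to the action of $R$, and \emph{locally finite} refers to the action of $E$.
\end{defi}
The ring $R$ is a gauge module, since $[q,[q,b]]=[s,b]$. For any equivariant $N$, the complex $\CE(E,N)=\Lambda\otimes N$ is a module over $A/(s^i)=\CE(E,R)$.

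For general $\g$, put $R=\varinjlim R_\alpha$ and use the same definition, requiring each vector to be killed by the kernel of some map $E\to E_\alpha$. On such a vector, $[q,b]$ acts through its image in $R_\alpha\otimes E_\alpha$. If $N$ is a finitely generated gauge module, then for large $\alpha$ the $R_\alpha$-span $N_\alpha$ of a fixed finite set of homogeneous generators is a gauge module for $\g_\alpha$. Moreover, $N$ is locally finite if and only if $N_\alpha$ is.

Locally finite vectors form an equivariant submodule. Extensions of locally finite modules are locally finite, because $\U(E_\alpha)$ is Noetherian. By the PBW theorem, an $E_\alpha$-module is locally finite as soon as each element of a basis of $E_\alpha$ acts locally finitely.

An ideal is \emph{stable} if it is homogeneous and preserved by $E$. A \emph{semi-invariant} is a nonzero homogeneous common eigenvector of $E$. A \emph{connection} on a graded module is a family of operators $\nabla_a$, linear in $a\in E$ and compatible with degrees, which satisfies the Leibniz rule.

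\begin{lem}\label{lem:Q}
Let $\dim\g<\infty$, let $I\subset R$ be a stable ideal, and let $Q(I)$ be obtained from $R/I$ by inverting all its semi-invariants. Then $Q(I)$ is locally finite, and it is nonzero if and only if $I$ is prime. Every finitely generated graded $Q(I)$-module with a connection is projective.
\end{lem}
\begin{proof}
The ring $Q(I)$ is a union of quotients of twists of $R/I$ by characters, so it is locally finite. It is clearly nonzero if $I$ is prime. Conversely, suppose $Q(I)\ne0$. By Lie's theorem, every nonzero stable ideal of $R/I$ contains a semi-invariant. Hence $R/I$ embeds in $Q(I)$, and $Q(I)$ has no nontrivial stable ideals. Minimal primes are homogeneous and, in characteristic zero, preserved by derivations. So $Q(I)$ is a domain. Finally, the Fitting ideals of a module with a connection are stable. Each is therefore $0$ or $Q(I)$, which implies projectivity.
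\end{proof}

For an ideal $I\subset R$, we denote its preimage in $R_\alpha$ by $I_\alpha$.

\begin{lem}\label{lem:minimal}
Suppose that some finitely generated gauge module is not locally finite. Then there is a finitely generated gauge module $N\neq0$ with no nonzero locally finite vectors, whose annihilator $\p$ is a stable prime, and such that $N_\alpha$ is torsion-free over $R_\alpha/\p_\alpha$ for large $\alpha$.
\end{lem}
\begin{proof}
Start with any counterexample $N$, and let $W$ be the $E$-submodule generated by a finite set of generators. A quotient of $N$ is locally finite if and only if $W$ has finite-dimensional image in it. As $W$ is Noetherian, Zorn's lemma lets us assume that all proper quotients of $N$ are locally finite. Then $N$ has no nonzero locally finite vectors.

The annihilator $\p$ of $N$ is stable. Every semi-invariant $f$ of $R/\p$ acts injectively on $N$, for otherwise $fN\neq0$ would be a twist of a proper quotient. Thus $N_\alpha$ embeds in $Q(\p_\alpha)\otimes_{R_\alpha}N_\alpha$, and Lemma \ref{lem:Q} finishes the proof.
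\end{proof}

\subsection{Regular twisted modules}
Let $\dim\g<\infty$ and let $P=A\otimes V$ be a finite twisted module. Its differential is $d_A+\tau_0+\tau_1+\cdots$, with $\tau_n\in\Lambda^n\otimes S\otimes\End V$. Write $\tau_1=\sum\xi^i\rho_i$.

Let $\p$ be a stable prime, and let $Q$ be obtained from $R/\p$ by inverting some set of semi-invariants. The differential of $\CE(E,Q)\otimes_AP$ does not lower the $\Lambda$-degree. Its first three components say that $\tau_0$ is a differential on $Q\otimes V$, that the connection $e_i+\rho_i$ commutes with $\tau_0$, and that this connection is flat up to homotopy. So $H(Q\otimes V,\tau_0)$ is an equivariant module, functorial in homotopy classes of maps.

It is in fact a gauge module. The Maurer--Cartan equation in $\Lambda$-degree zero reads $\tau_0^2=\sum s^i\rho_i$ over $S$. Differentiating in the direction $b\in O$ and reducing modulo $(s^i)$ shows that $\sum[q,b]^i\rho_i$ is null-homotopic, and this is the operator by which $[q,b]$ acts.

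For $Q=Q(\p)$, we denote this gauge module by $H_\p(P)$. By Lemma \ref{lem:Q}, the kernel, image, cokernel and cohomology of $\tau_0$ are then projective. So the complex $Q(\p)\otimes V$ is split, and its cohomology commutes with base change.

For general $\g$, a finite twisted module $P$ is induced from a finite twisted $A_\alpha$-module $P_\alpha$ for all large $\alpha$. If $\p\subset R$ is a stable prime and $\beta\geq\alpha$, then
\begin{equation}\label{eq:base}
H_{\p_\alpha}(P_\alpha)\ \subset\ Q(\p_\beta)\otimes_{Q(\p_\alpha)}H_{\p_\alpha}(P_\alpha)=H_{\p_\beta}(P_\beta).
\end{equation}
Hence the following definition does not depend on $\alpha$.

\begin{defi}
The module $P$ is \emph{regular at $\p$} if $H_{\p_\alpha}(P_\alpha)$ is locally finite. It is \emph{regular} if it is regular at every stable prime of $R$.
\end{defi}

\begin{lem}\label{lem:level}
If $P$ is regular, then so is the $A_\beta$-module $P_\beta$ for some $\beta$.
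\end{lem}
\begin{proof}
Suppose that, for each $\beta\geq\alpha$, regularity of $P_\beta$ fails at a stable prime $\mathfrak q_\beta\subset R_\beta$. Choose an ultrafilter on the index set containing all final segments. Let $\p_\gamma$ consist of the elements of $R_\gamma$ that map into $\mathfrak q_\beta$ for almost all $\beta$. These ideals define a stable prime $\p$ of $R$.

Choose a semi-invariant $f$ such that $(Q'\otimes V,\tau_0)$ is split over $Q'=(R_\alpha/\p_\alpha)[f^{-1}]$. Its cohomology embeds in $H_{\p_\alpha}(P_\alpha)$, and so is locally finite. As $\p_\alpha$ is finitely generated, the map $R_\alpha\to Q(\mathfrak q_\beta)$ factors through $Q'$ for almost all $\beta$. By base change, $P_\beta$ is then regular at $\mathfrak q_\beta$, a contradiction.
\end{proof}

\subsection{From equivariant modules to $L$-modules}\label{sub:super}
Let $\dim\g<\infty$ and let $N$ be an equivariant module. Since $R$ and $E$ are even, $N$ is a sum of shifts of evenly graded modules, and we give the formulas for evenly graded $N$.

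Let $E$ act on $R\otimes\U(L^+)$ diagonally, by left multiplication on the second factor. Define $\MM(N)$ to be the graded space of $R$-linear and $E$-linear maps $\phi\colon R\otimes\U(L^+)\to N$ that vanish on the right ideal generated by $q$. It is an $L^+$-module under right translations, an odd element $b$ acting by $(b\phi)(u)=-\phi(ub)$.

Since $q$ is invariant and $q^2=0$, this right ideal is an $E$-stable complement to $R\otimes\U(L)$. Therefore
\begin{equation}\label{eq:M}
\MM(N)=\Hom_{\U(E)}(\U(L),N),\qquad
(\partial\phi)(u)=(-1)^{|u|}\Big(\phi([\partial,u])+\sum x^j\phi(o_ju)\Big).
\end{equation}
In particular, $\MM$ is exact and commutes with filtered colimits, and $\MM(N)$ is locally finite if $N$ is. Formula \eqref{eq:mc} defines $F\MM(N)$ in any case. Because $\phi(q)=0$ and $\phi(e_i)=e_i\phi(1)$, evaluation at $1$ extends to a surjective map of $A$-modules
\[
\varepsilon\colon F\MM(N)\to\CE(E,N).
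\]

Let $\MM_p\subset\MM(N)$ consist of the maps that vanish on products of fewer than $p$ elements of $O$. This is a finite decreasing filtration. By PBW, the \emph{symbol} $\sigma(b_1,\dots,b_p)=\phi(b_1\cdots b_p)$ identifies $\MM_p/\MM_{p+1}$ with the space $\bigwedge^pO^*\otimes N$ of alternating forms. The filtration is preserved by $E$. The operators $b\in O$ and $\partial$ map $\MM_p$ to $\MM_{p-1}$, and act on symbols by $(-1)^p\iota_b$ and $-(-1)^p\sum x^j\iota_{o_j}$ respectively, where $\iota$ denotes contraction.

\begin{lem}\label{lem:M}
For every twisted module $Z$, the map $\varepsilon\otimes_AZ$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
This map has the form $\MM(N)\otimes Z\to N\otimes_SZ$. The differential of the source lowers the filtration index by at most one, and acts on symbols by $\pm\sum(x^j\otimes1-1\otimes x^j)\iota_{o_j}$. This Koszul complex computes $\operatorname{Tor}^S(N,Z)$, and so resolves $N\otimes_SZ$, as $Z$ is free over $S$. Hence the complex of symbols of the kernel is exact. Any cycle in the kernel can thus be pushed one step deeper into the filtration by subtracting a boundary. Since the filtration is finite, the kernel is acyclic.
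\end{proof}

\section{Koszul duality II: the criterion for equivalence}\label{sec:eq}
\subsection{The essential image}
Let $H$ be a locally finite equivariant module that is finitely generated over $Q=Q(\p)$. It is a quotient of $Q\otimes W$ for a finite-dimensional $E$-module $W$. So $\Hom_Q(H,Q)\subset Q\otimes W^*$ is locally finite, and hence so is $\End_QH$. In particular, the dual of a regular twisted module is regular.

\begin{prop}\label{prop:acyclic}
Let $\g$ be finite-dimensional and cosolvable. Let $Z$ be a twisted module such that $FM\otimes_AZ$ is acyclic for all finite-dimensional comodules $M$. Then $P\otimes_AZ$ is acyclic for every regular finite twisted module $P$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:M} and passage to filtered colimits,
\begin{equation}\label{eq:null}
\CE(E,N)\otimes_AZ\ \text{ is acyclic for every locally finite equivariant }N.
\end{equation}
Put $Z'=P\otimes_AZ$ and $T(N)=\CE(E,N)\otimes_AZ'=N\otimes_SZ'$. The functor $T$ is exact and commutes with filtered colimits.

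\emph{Step 1: $T(N)$ is acyclic if $N$ is a locally finite equivariant module over $Q=Q(\p)$.}
Let $H=H_\p(P)$ and $Y=\CE(E,Q\otimes J)\otimes_AP$. Filter the complex
\[
\Hom_{\CE(E,Q)}(\CE(E,H),Y)=\Lambda\otimes J\otimes\Hom_Q(H,Q\otimes V)
\]
by $\Lambda$-degree. The second page of the spectral sequence is $H^*(E,J\otimes\End_QH)$, which is concentrated in $\Lambda$-degree zero by Lemma \ref{lem:J}. So $1\otimes\mathrm{id}$ lifts to a closed map. Its $J$-linear extension is a closed map
\[
f\colon\CE(E,H\otimes J)\to Y
\]
whose component $f_0\colon H\otimes J\to Q\otimes V\otimes J$ induces the identity on $\tau_0$-cohomology. As the target is split, $f_0$ is a $Q$-linear homotopy equivalence.

Tensoring $f$ with $\CE(E,N)$ over $\CE(E,Q)$, and with $Z$ over $A$, gives a map
\[
\CE(E,N\otimes_QH\otimes J)\otimes_AZ\to T(N\otimes J).
\]
On the associated graded for the $\Lambda$-degree, this is $f_0$ tensored with a complex of $Q$-modules. It is therefore a quasi-isomorphism, and $T(N\otimes J)$ is acyclic by \eqref{eq:null}. By Lemma \ref{lem:J}, the complex $\CE(E,J)$, with $E$ acting by left translations, is a finite resolution of $\kk$ by sums of shifts of $J$. Hence $T(N)$ is acyclic.

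\emph{Step 2: $T(N)$ is acyclic for every locally finite equivariant $N$.}
Otherwise, choose a stable ideal $I$ maximal among those annihilating some counterexample $N$. Let $f$ be a semi-invariant of $R/I$. The kernel and cokernel of $N\to N[f^{-1}]$ are unions of iterated extensions of locally finite modules killed by $I$ and $f$. By maximality, inverting $f$ does not change the cohomology of $T(N)$. Iterating and passing to the colimit gives $T(N)\simeq T(Q(I)\otimes_RN)$. The latter is acyclic by Lemma \ref{lem:Q} and Step 1, a contradiction.

\emph{Step 3: $Z'$ is acyclic.}
The complex $Z'$ is a summand of $\CE(E,\kk)\otimes_\kk Z'$. Let $\xi'$ be the canonical element of the first factor, and put $\eta=\xi'-\xi$. The tensor product becomes $\Lambda(\eta)\otimes Z'$, and \eqref{eq:split} gives
\[
d\eta=s-[\xi,\eta]-\tfrac12[\eta,\eta].
\]
So the differential is $d_{-1}+d_0+d_1$, where $d_i$ changes the $\eta$-degree by $i$. The cohomology of $d_{-1}$ is $\bigoplus_pN_p\otimes_SZ'$, where $N_p$ is the $p$th Koszul homology of the sequence $(s^i)$ in $S$. Each $N_p$ is a locally finite equivariant module, and $d_0$ induces the differential of $T(N_p)$.

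A contracting homotopy onto the $d_{-1}$-cohomology can be chosen to raise the $\eta$-degree by one, and this degree is bounded. So the homological perturbation lemma applies. It makes our complex homotopy equivalent to $\bigoplus_pT(N_p)$, with the differential modified by terms that strictly raise $p$. This is acyclic by Step 2.
\end{proof}

\begin{theorem}\label{thm:image}
Let $\g$ be cosolvable. A finite twisted $\CE(\g)$-module $P$ is weakly equivalent to $\CE(\g,M)$ for some comodule $M$ if and only if it is regular. The essential image of $\CE(\g,-)$ is the localizing subcategory generated by the regular modules.
\end{theorem}
\begin{proof}
Suppose that $P$ is weakly equivalent, hence homotopy equivalent, to $FM$. The map $P\to FM$ lands in $FM'$ for a finite-dimensional $M'\subset M$. So $P$ is a homotopy retract of $FM'$, and the retraction is defined over some $A_\alpha$. Then $H_{\p_\alpha}(P_\alpha)$ is a subquotient of $Q(\p_\alpha)\otimes M'$, and is locally finite.

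Conversely, let $P$ be regular, and let $Z$ be the cone of the counit $FBP\to P$. It is twisted, and $BZ$ is weakly trivial by Theorem \ref{thm:ff}. Hence $FM\otimes_AZ=\Hom_C(M^*,BZ)$ is acyclic for finite-dimensional $M$. Choose $\beta$ as in Lemma \ref{lem:level}. Apply Proposition \ref{prop:acyclic} to $\g_\beta$, to the dual of $P_\beta$, and to $Z$ regarded as a twisted $A_\beta$-module. It shows that $\Hom_A(P,Z)$ is acyclic, so $P$ is a homotopy retract of $FBP$.

Since $F$ is fully faithful and preserves sums, its essential image is a localizing subcategory. It is thus closed under retracts and contains $P$. It is generated by the modules $FM$ with $\dim M<\infty$, which are regular.
\end{proof}

\subsection{Realization of gauge modules}
To turn Theorem \ref{thm:image} into a criterion, we show that enough gauge modules arise from twisted modules.

\begin{prop}\label{prop:realize}
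Let $\g$ be finite-dimensional and cosolvable, let $\p$ be a stable prime, and let $N$ be a finitely generated gauge module that is a torsion-free $R/\p$-module. Then $N$ is an equivariant subquotient of $H_\p(P)$ for some finite twisted module $P$.
\end{prop}
\begin{proof}
We may assume that $N$ is evenly graded. Let $K$ be an algebraic closure of the fraction field of $R/\p$. Let $y\in O_K$ be the tautological point of $Y=\operatorname{Spec}(R/\p\otimes K)$, with maximal ideal $\m$. Then $Y$ is smooth at $y$, and $N'=N\otimes J\otimes K$ is free over $Y$ near $y$. Its fibre is $N'/\m N'=N_y\otimes J$, where $N_y=K\otimes_RN$. We claim:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{every element of $N_y\otimes1$ equals $\phi(1)$ modulo $\m$}\\
\text{for some $\phi\in\MM(N')$ with $(\partial+y)\phi=0$.}
\end{gathered}
\end{equation}

\emph{Step 1: the normal Lie algebra.}
Let $\Theta\subset O_K$ be the tangent space to $Y$ at $y$. Then $d_yE_K\subset\Theta\subset\ker d_y$. The vector fields of the subalgebra $\bb=d_yO_K$ vanish at $y$. So $\bb$ preserves $\Theta$ and acts on $N_y$, and the latter action is trivial by the gauge condition.

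The derived bracket $\{b,b'\}=[d_yb,b']$ on $O_K$ satisfies the Leibniz identity (cf.\ \cite{KS}), and $\{b,b'\}+\{b',b\}=d_y[b,b']\in\Theta$. It therefore makes $\nu=O_K/\Theta$ an ordinary Lie algebra. The map $d_y\colon\nu\to\bb$ is a surjective homomorphism with central kernel $\kappa$. By the Hochschild--Serre spectral sequence and Lemma \ref{lem:J}, restriction to $\kappa$ gives
\begin{equation}\label{eq:E2}
H^p(\nu,N_y\otimes J)\cong\textstyle\bigwedge^p\kappa^*\otimes_KN_y\otimes_KJ_K^{\bb}.
\end{equation}

\emph{Step 2: proof of \eqref{eq:claim}.}
Regard $(\MM(N'),\partial+y)$ as a $2$-periodic complex, and let the $r$th filtration step in degree $n$ be the part of $\MM_{2r-n}$ of parity $n$. Since $\MM_p/\MM_{p+1}$ has parity $p$, we obtain a convergent spectral sequence whose successive differentials change $p$ by $-1,1,3,\dots$. By \eqref{eq:M},
\[
((\partial+y)\phi)(u)=(-1)^{|u|}\Big(\phi(d_yu)+\sum(x^j-y^j)\phi(o_ju)\Big).
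\]
The initial differential is thus the Koszul differential of the elements $x^j-y^j$ on $N'$. As $Y$ is smooth and $N'$ is free near $y$, reduction of cycles modulo $\m$ identifies its homology with $\bigwedge^p\nu^*\otimes_K(N_y\otimes J)$.

If $\phi\in\MM_p$ has symbol $\sigma$, then
\begin{align*}
\phi(d_y(b_0\cdots b_p))=\sum_j(-1)^j\Big(&(d_yb_j)\,\sigma(b_0,\dots,\widehat{b_j},\dots,b_p)\\
&-\sum_{i<j}\sigma(b_0,\dots,\{b_j,b_i\},\dots,\widehat{b_j},\dots,b_p)\Big),
\end{align*}
with the bracket in place of $b_i$. So the next differential is, up to sign, the Chevalley--Eilenberg differential of $\nu$, and the following page is \eqref{eq:E2}.

All later differentials raise $p$. Hence every class with $p=m:=\dim\kappa$ is represented by a cycle $\phi\in\MM_m$. Let $b_1,\dots,b_m\in O_K$ lift a basis of $\kappa$. These elements anticommute with $\partial+y$, so $b_1\cdots b_m\phi$ is a cycle. Its value at $1$ is $\pm\sigma(b_1,\dots,b_m)$. By \eqref{eq:E2}, this is modulo $\m$ an arbitrary element of $N_y\otimes_KJ_K^\bb$, which proves \eqref{eq:claim}.

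\emph{Step 3: construction of $P$.}
Choose a finite-dimensional graded submodule $J'\subset J$ containing $1$, such that $\MM(N\otimes J')\otimes K$ contains cycles as in \eqref{eq:claim} for a basis of $N_y$. The graded $A$-module underlying $W=\CE(E,N\otimes J')$ is $A\otimes_S(N\otimes J')$, so it is finitely generated and of finite projective dimension.

The ring $A$ is Noetherian, and each finitely generated dg module is a quotient of a finite twisted one. So $W$ has a finite resolution by dg modules that are finitely generated and graded-projective. Let $P'$ be its totalization. Every closed map from a twisted module to $W$ factors through $P'\to W$ up to homotopy.

Choose a graded module $P''$ with $P'\oplus P''$ free of finite rank. Adding to $P'\oplus\Sigma^{-1}P'$ the dg module freely generated by $P''$, we obtain a finite twisted module $P$ having $P'$ as a summand. Thus $\varepsilon\colon F\MM(N\otimes J')\to W$ factors up to homotopy through a map $P\to W$. The latter induces an equivariant map
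\[
\pi\colon H_\p(P)\to Q(\p)\otimes_RN\otimes J'.
\]
Specialize the factorization along the map of $\Z/2$-graded dg algebras $A\to K$ given by $\xi\mapsto0$, $x\mapsto y$. By \eqref{eq:claim}, the image of $K\otimes_{Q(\p)}\pi$ contains $N_y\otimes1$. The cokernel of $\pi$ is torsion-free by Lemma \ref{lem:Q}. Hence the image of $\pi$ contains $N\otimes1\cong N$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\g$ be a locally finite Lie coalgebra. The pair $(\CE(\g,-),B)$ is a Quillen equivalence if and only if $\g$ is cosolvable and every finitely generated gauge module is locally finite.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:ff}, we may assume that $\g$ is cosolvable. By Theorem \ref{thm:image}, the pair is then a Quillen equivalence if and only if all finite twisted modules are regular.

Suppose that finitely generated gauge modules are locally finite. Let $P=A\otimes V$ be finite twisted and let $\p$ be a stable prime. The union of the modules \eqref{eq:base} is a gauge module. The image of $H(R_\alpha/\p_\alpha\otimes V,\tau_0)$ in it generates a finitely generated gauge module, and so is locally finite. Inverting semi-invariants, we find that $H_{\p_\alpha}(P_\alpha)$ is locally finite. Thus $P$ is regular.

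Otherwise, take $N$ and $\p$ as in Lemma \ref{lem:minimal}. Proposition \ref{prop:realize}, applied to $N_\alpha$, gives a finite twisted module $P_\alpha$ that is not regular at $\p_\alpha$. Then $A\otimes_{A_\alpha}P_\alpha$ is not regular at $\p$.
\end{proof}

\begin{example}
If $\CE(\g)=\kk[z,dz]$ with $|z|=0$, then gauge modules are graded modules with a connection on the affine line. The connection $d+z\,dz$ is not locally finite, which recovers the counterexample of \cite{CLST}. Here the only stable prime is $0$, and $Q(0)=\kk[z]$. So a finite twisted module comes from a comodule exactly when $d/dz$ acts locally finitely on $H(\kk[z]\otimes V,\tau_0)$.
\end{example}

\section{Koszul duality III: explicit conditions}\label{sec:exp}
\subsection{Restrictions on the grading}
\begin{theorem}\label{thm:degrees}
For a set $\Delta\subset\Z$, the following are equivalent:
\begin{enumerate}
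\item $(\CE(\g,-),B)$ is a Quillen equivalence for every cosolvable $\g$ concentrated in degrees from $\Delta$;
\item the same holds for abelian $\g$ of dimension at most $3$ with zero differential;
\item $\Delta$ is contained in one of the seven sets \eqref{eq:seven}.
\end{enumerate}
\end{theorem}
\begin{proof}
An element of $\g$ of odd degree $i$ gives a generator of $S$ of degree $i+1$. An element of even degree $i$ gives an element of $E$ of degree $-i$. Let $\Sigma_1\subset\{+,0,-\}$ be the set of signs of nonempty sums of numbers $i+1$ with $i\in\Delta$ odd, repetitions being allowed. Let $\Sigma_0$ be the set of signs of the numbers $-i$ with $i\in\Delta$ even. The set $\Sigma_1$ can be any subset other than $\{+,-\}$. Going through these seven possibilities shows that (3) is equivalent to $\Sigma_0\cap\Sigma_1=\emptyset$.

Assume (3). Let $N_\alpha$ be a finitely generated equivariant $R_\alpha$-module, and let $a\in E_\alpha$ be nonzero and homogeneous. If $|a|>0$, then $+\notin\Sigma_1$, so $N_\alpha$ is bounded above and $a$ acts locally nilpotently. The case $|a|<0$ is symmetric. If $|a|=0$, then $0\notin\Sigma_1$, so the components of $N_\alpha$ are finite-dimensional. Thus $N_\alpha$ is locally finite, and Theorem \ref{thm:main} gives (1). Clearly (1) implies (2).

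If (3) fails, there is a $\g$ as in (2) with $E=\kk t$, such that $R=S$ contains a nonconstant monomial $f$ of degree $n|t|$ for some $n\geq1$. Then $R[t]/(t^n-f)$ is a finitely generated gauge module that is not locally finite, so (2) fails.
\end{proof}

\subsection{Finite-dimensional conilpotent Lie coalgebras}
Let $L$ be finite-dimensional and nilpotent, and let $X\subset O$ be the variety of $\kk$-points of $\operatorname{Spec}R$. The unipotent group $G=\exp E$ acts on $X$ by $\partial+gy=\Ad(g)(\partial+y)$. Let $\lambda\in\Gm$ act on $E^i$ by $\lambda^i$, and on $X$ by $\lambda y=\sum\lambda^{i-1}y_i$, where $y_i\in L^i$ are the components of $y$. Stable primes correspond to irreducible closed subsets stable under $\hat G=G\rtimes\Gm$. For $y\in X$, put
\[
\z_y=\ker(d_y|_E),\qquad\bb_y=d_yO.
\]
Then $\z_y$ is the Lie algebra of the stabilizer $G_y$, and $\bb_y$ is an ideal in it.

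Put $X_0=X\cap L^1$, $X_+=X\cap L^{\leq1}$ and $X_-=X\cap L^{\geq1}$. Call the points outside $X_+\cup X_-$ \emph{mixed}. The closed $\Gm$-orbits are the points of $X_0$ and the orbits of mixed points, and they are separated by functions of degree zero.

We write $G^{<0}$ and $G^{\leq0}$ for the exponentials of $E^{<0}$ and $E^{\leq0}$. Recall that orbits of unipotent groups on affine varieties are closed and isomorphic to affine spaces, and that $G\cong Gy\times G_y$ as a right $G_y$-variety. In particular, a subgroup with an open orbit in $Gy$ is transitive on it.

\begin{theorem}\label{thm:explicit}
Let $\g$ be finite-dimensional and conilpotent. Then $(\CE(\g,-),B)$ is a Quillen equivalence if and only if the following four conditions hold.
\begin{enumerate}
\item[(a)] For $z\in X_0$, the algebra $\z_z$ contains $E^{\geq0}$ or $E^{\leq0}$, and $[E,E]^0\subset[\z_z,\z_z]+\bb_z$.
\item[(b)] For mixed $y$, we have $\z_y=E$ and $E^{\neq0}\subset[E,E]+\bb_y$.
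\item[(c)] The equality $E=E^{\neq0}+[E,E]+\bb_y$ holds on all but finitely many closed $\Gm$-orbits.
\item[(d)] For $y\in X_+\setminus GX_0$, we have $E^{>0}\subset E^{<0}+[E^0,E^0]+\bb_y$. For $y\in X_-\setminus GX_0$, the same holds with $E^{>0}$ and $E^{<0}$ interchanged.
\end{enumerate}
\end{theorem}

The arguments for $X_-$ are obtained from those for $X_+$ by inverting the action of $\Gm$, so we give only the latter.

\begin{proof}[Proof of sufficiency]
Suppose that the pair is not an equivalence. By Theorem \ref{thm:main} and Lemma \ref{lem:minimal}, there is a nonzero finitely generated gauge module $N$ with no nonzero locally finite vectors, which is torsion-free on an irreducible closed $\hat G$-stable subset $Y\subset X$. We shall find such a vector. Note that $\z_y/\bb_y$ acts on the fibre $N_y$.

First suppose that $Y$ has a mixed point. Mixed points are then dense in $Y$, so $E$ acts $\kk[Y]$-linearly by (b). Also by (b), its weights on a general fibre vanish on $E^{\neq0}$, which thus acts nilpotently. For $a\in E^0$, the non-leading coefficients of the characteristic polynomial are rational functions of degree zero. They are constant if $Y$ has a dense $\Gm$-orbit, and otherwise they vanish by (c). So $N$ is locally finite.

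Now let $Y\subset X_+$ and $Y_0=Y\cap X_0$, so that $\kk[Y]$ is non-negatively graded with $\kk[Y]^0=\kk[Y_0]$. Let $\bar N$ be the fibre of $N$ at the generic point of $Y_0$. It is a finite-dimensional graded $\kk(Y_0)$-space, on which $E^0$ acts linearly by (a). For $z\in Y_0$, the fibre $N_z$ is a graded $\z_z/\bb_z$-module, so by (a) the weights of $E^0$ on it vanish on $[E,E]^0+\bb_z^0$. By (c), either $Y_0$ is a point or these weights are zero for general $z$. In both cases $E^0$ acts on $\bar N$ with eigenvalues in $\kk$, hence locally finitely, and $[E,E]^0$ acts nilpotently.

Suppose that $GY_0$ is not dense in $Y$. The lowest component of $N$ embeds in $\bar N$, and so contains an eigenvector $v$ of $E^0$. It is killed by $E^{<0}$, by $[E^0,E^0]$ and by all $[q,b]$. Condition (d) holds at general points of $Y$ and $N$ is torsion-free, so $E^{>0}v=0$. Thus $v$ is locally finite.

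Suppose instead that $GY_0$ is dense. For $z\in Y_0$, we have $d_zE\subset L^{\leq1}$. Together with (a), this gives $E^{\geq0}\subset\z_z$, so $Gz=G^{<0}z$. The action of $E^{<0}$ on $N$ is locally nilpotent and integrates to $G^{<0}$. An invariant section vanishing at general points of $Y_0$ therefore vanishes at general points of $Y$. So the space $N'$ of $E^{<0}$-invariants embeds in $\bar N$.

Choose graded ideals $0=\mathfrak n_0\subset\dots\subset\mathfrak n_r=E^{\neq0}+[E,E]$ with $\mathfrak n_j=\mathfrak n_{j-1}+\kk a_j$, where $a_j$ is homogeneous and $[E,a_j]\subset\mathfrak n_{j-1}$. If the space of invariants $N^{\mathfrak n_{j-1}}$ is nonzero, then so is its intersection with $N'$, as we see in the lowest degree. The element $a_j$ preserves this intersection. It acts on it nilpotently, because either $|a_j|\neq0$ or $a_j\in[E,E]^0$. By induction, $N^{\mathfrak n_r}\neq0$. This space lies in $N'$, and so is locally finite.
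\end{proof}

\begin{proof}[Proof of necessity]
By Theorem \ref{thm:main}, we may assume that all finitely generated gauge modules are locally finite. We begin with two observations.

(i) Let $Y'$ be an irreducible $\hat G$-variety with a finite equivariant map to $X$. Let $\omega\colon E\to\kk[Y']$ be a $1$-cocycle of degree zero whose value $\omega_y\in E^*$ at a general point kills $\bb_y$. \emph{Then $\omega$ is constant.} Indeed, $\kk[Y']$ with the action $f\mapsto af+\omega(a)f$ is a finitely generated gauge module, so it has an eigenvector $f$. Then $f$ divides $af$. For a locally nilpotent derivation of a domain this forces $af=0$, so $\omega(a)$ is the eigenvalue.

(ii) Let $\chi$ be a character of $\z_y$ killing $\bb_y$. Let $\psi\in\kk[G]$ satisfy $\psi(gh)=\psi(g)+\chi(\log h)$ for $h\in G_y$. Then $\omega_{gy}(a)=\frac{d}{dt}\psi(e^{ta}g)|_{t=0}$ defines a cocycle $E\to\kk[Gy]$, since it is a coboundary in $\kk[G]$. We have $\omega_{gy}\circ\Ad(g)=\chi$ on $\z_y$, so $\omega_{gy}$ kills $\bb_{gy}$.

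Let $f$ be a function of degree zero on an irreducible component of $X$. By (i), both $af$ and $a(f^2)=2f\cdot af$ are constant for $a\in E$, so $af=0$. Hence \emph{functions of degree zero on $X$ are $G$-invariant}. Their common level sets are the $\Gm$-orbits of mixed points and the sets $X_+(z)\cup X_-(z)$, where $z\in X_0$ and $X_\pm(z)=\{y\in X_\pm:y_1=z\}$.

\emph{Condition} (a). The irreducible set $Gz$ lies in $X_+(z)$ or in $X_-(z)$. Its tangent space at $z$ is $d_zE$, which gives the first assertion. Let $\chi$ be a character of $\z_z/\bb_z$ of degree zero. A function $\psi$ as in (ii) exists, and we may replace it by its component of degree zero. By (i), applied to $Gz$, the character $\chi$ extends to a character of $E$. So it kills $[E,E]^0$, which gives the second assertion.

\emph{Condition} (b). The affine space $Gy$ lies in $\Gm y\cong\Gm$, so it is a point. If $\chi$ is a character of $E$ killing $\bb_y$, apply (i) to the orbit map $\Gm\to X$ and to $\omega_\lambda=\chi\circ\lambda^{-1}$. It follows that $\chi$ kills $E^{\neq0}$.

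\emph{Condition} (c). Let $X'$ be the closed $\hat G$-stable set where the equality fails. Each irreducible closed subset of $X'$ carries a nonzero regular family $\chi_y$ of characters of $E$ killing $E^{\neq0}+\bb_y$.

If $X'\cap X_0$ contains an irreducible closed curve $\Gamma$, take such a family on $\Gamma$, and put $Y=\overline{G\Gamma}$ and $\omega_y=\chi_{y_1}$. If a component $Y$ of $X'$ contains infinitely many mixed orbits, take a homogeneous family $\omega$ on $Y$. In this case $G$ acts trivially on $Y$. The degrees occurring in $\kk[Y]$ have both signs and so form a group, and we may multiply $\omega$ by a function to give it degree zero.

In either case, $Y$ has a nonconstant invariant function $f$ of degree zero, and (i) applies to both $\omega$ and $f\omega$. This is impossible, so (c) holds.

\emph{Condition} (d). Among the points $y\in X_+\setminus GX_0$ violating (d), choose one for which $Y=\overline{\hat Gy}$ has minimal dimension. Choose $\chi\in E^*$ that kills $E^{<0}+[E^0,E^0]+\bb_y$ but not $E^{>0}$. We construct a cocycle as in (i) with $\omega_y(E^{>0})\neq0$. This is a contradiction, since a constant cocycle of degree zero kills $E^{>0}$.

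Let $z=y_1$. By irreducibility, $Gz\subset Y\subset X_+(z)$. Hence $Gz=G^{<0}z$ and $Y\cap GX_0=Gz$. Put $Y^\circ=Y\setminus Gz$.

\emph{Case 1: $Y^\circ\neq\hat Gy$.} Then $Gz$ has codimension at least two in $Y$. By minimality, the equality $E=E^{\leq0}+\bb_{y'}$ holds for $y'\in Y^\circ\setminus\hat Gy$. This condition is open and invariant under $G^{\leq0}\rtimes\Gm$, so it holds at some point of $Gy$. Therefore $G^{\leq0}$ is transitive on $Gy$, and the condition holds on all of $Y^\circ$.

Thus $(a,b)\mapsto a+d_{y'}b$ is a surjection of trivial vector bundles $E^{\leq0}\oplus O\to E$ over $Y^\circ$. The restriction of $\chi$ to $E^{\leq0}$ is a character invariant under $G^{\leq0}\rtimes\Gm$. The functional $(a,b)\mapsto\chi(a)$ kills the kernel of the surjection at $y$, hence on $\hat Gy$, hence on $Y^\circ$. It descends to a regular map $\omega\colon Y^\circ\to E^*$ of degree zero, with $\omega_y=\chi$ and $\omega([q,b])=0$.

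The coboundary of $\omega$ is bilinear over functions. It vanishes on $E^{\leq0}\times E^{\leq0}$. It also vanishes if one argument is $[q,b]$, because this element acts trivially on functions and its bracket with $a\in E$ in the action Lie algebroid is $[q,[a,b]]$. So $\omega$ is a cocycle. By the codimension estimate, it extends to the normalization of $Y$, as required.

\emph{Case 2: $Y^\circ=\hat Gy$.} The ideal of $Gz$ in $\kk[Y]$ contains a nonzero homogeneous $G$-invariant function, necessarily of positive degree. Its zero set is exactly $Gz$. Hence $\dim Gz=\dim Y-1=\dim Gy$, and $\hat G/G_y\to\hat Gy$ is a finite covering. By semicontinuity of the dimension of orbits, $G^{<0}$ is transitive on $Gy$. So $E=E^{<0}+\z_y$.

We may assume that $\chi$ restricts to a character of $\z_y$. This is automatic if the subalgebra $(\z_y\cap E^{\leq0})+\bb_y$ equals $\z_y$. Otherwise, this subalgebra is killed by a nonzero character of the nilpotent algebra $\z_y$, and we replace $\chi$ by the extension of that character that vanishes on $E^{\leq0}$.

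Apply (ii) to the function $\psi(gh)=\chi(\log h)$, where $g\in G^{<0}$ and $h\in G_y$. It is well defined since $\chi$ kills $E^{<0}$. Transporting the resulting cocycle by $\Gm$, we get a cocycle of degree zero on $\hat G/G_y$, whose value at the class of $g\lambda$ is
\[
\chi\circ\lambda^{-1}\circ\Ad(g)^{-1},\qquad g\in G^{<0},\ \lambda\in\Gm.
\]
Let $Y'$ be the normalization of $Y$ in the function field of $\hat G/G_y$. Its coordinate ring is non-negatively graded, with $\kk$ in degree zero. So it has a unique $\Gm$-fixed point, which is its only point over $z$. Consequently the morphism $G^{<0}\times\mathbb A^1\to Y$ extending $(g,t)\mapsto gt^{-1}y$ lifts to a \emph{surjective} morphism to $Y'$. The pullback of our cocycle is polynomial in $t$, because $\chi$ kills $E^{<0}$. A rational function on a normal variety is regular if its pullback along a surjective morphism is regular. So the cocycle extends to $Y'$, as required.
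\end{proof}

\begin{example}
Let $L$ have zero differential and a basis $b,b',c$ in degrees $1,-1,0$, with $[b,b']=c$ as the only nonzero bracket. These degrees lie in none of the sets \eqref{eq:seven}. We have $X=\kk b\cup\kk b'$, there are no mixed points, and $E=\kk c$ acts trivially. Conditions (a), (b) and (d) are immediate. Condition (c) holds because $\bb_z=E$ for $0\neq z\in X_0=\kk b$. So the adjunction is a Quillen equivalence. For the abelian Lie algebra on the same graded space, (c) fails, and the adjunction is not an equivalence.
\end{example}

\end{document}
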